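\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\ud{\overline{\operatorname{d}}}

\begin{document}

\title[A short proof of the sign pattern theorems]{A short proof of the sign pattern theorems for the Liouville and M\"obius functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki, Radziwi{\l}{\l} and Tao proved that every sign pattern of length three for the Liouville function, and of length two for the M\"obius function, has positive lower natural density. We give a short proof of both theorems. The only deep input is the one they used, the Matom\"aki--Radziwi{\l}{\l} theorem for real multiplicative functions. The new ingredient is an identity which writes $(n+h)/n$ as a quotient of two ratios of consecutive integers. It replaces most of the case analysis for the pattern ${+}{+}{+}$, and all of the random graph argument for the M\"obius function.
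\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proofs of the two main theorems of Matom\"aki, Radziwi{\l}{\l} and Tao \cite{mrt} on consecutive values of the Liouville function $\lambda$ and the M\"obius function $\mu$.

\begin{definition}
A function $f$ on $\N=\{1,2,\dots\}$ has the \emph{pattern} $\epsilon_1\dots\epsilon_k$ at $n$ if $f(n+j-1)=\epsilon_j$ for $1\le j\le k$. In patterns we shorten $\pm1$ to $\pm$. The \emph{lower density} of $A\subset\N$ is $\liminf_{X\to\infty}|A\cap[1,X]|/X$, and the \emph{upper density} $\ud(A)$ is the corresponding limit superior. When speaking of the size of a pattern, we mean the size of the set of $n$ at which it occurs.
\end{definition}

Chowla's conjecture \cite{chowla} predicts that each sign pattern of length $k$ has density $2^{-k}$ for $\lambda$. Hildebrand \cite{hil} proved that each pattern of length three occurs infinitely often. Using the theorem of Matom\"aki and Radziwi{\l}{\l} \cite{mr} on short intervals, this was improved in \cite[Theorem 1.6]{mrt} to the following.

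\begin{theorem}[Three consecutive values of $\lambda$]\label{main}
Every pattern in $\{-1,+1\}^k$ with $k\le3$ has positive lower density for $\lambda$.
\end{theorem}

The companion result for $\mu$ is \cite[Theorem 1.9]{mrt}.

\begin{theorem}[Two consecutive values of $\mu$]\label{main-2}
Every pattern in $\{-1,0,+1\}^k$ with $k\le2$ has positive lower density for $\mu$.
\end{theorem}

We keep the general strategy of \cite{mrt}: if a pattern is rare, then some real multiplicative function of mean zero keeps its sign on many long intervals, which \cite{mr} forbids. In the hard cases, the absence of a pattern quickly shows that
\[
g(m):=\lambda(m)\lambda(m+1)
\]
is almost constant on a certain set. For the patterns ${+}{+}{+}$ and ${-}{-}{-}$ of $\lambda$, this is the class $7$ modulo $15$. For $\mu$, it is the set of $m$ with $m$ and $m+1$ squarefree. Both sets have gaps, so one cannot compare $\lambda(n)$ with $\lambda(n+h)$ by taking unit steps. Most of \cite{mrt} is spent on crossing such gaps. For $\lambda$ this is done by a chain of implications modulo $6$, $9$, $18$ and $30$, followed by an iteration. For $\mu$ it is done by proving that a random graph is connected, using second moment estimates for long paths, a maximal inequality and a version of Vinogradov's three primes theorem.

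In both cases we use the following identity instead.

\begin{lemma}[Two-step identity]\label{identity}
Let $n,h,k\in\N$, and suppose that $kh+1$ divides $n$. Put
\begin{equation}\label{mm}
m:=\frac{kn}{kh+1},\qquad m':=k(n+h).
\end{equation}
Then $m'+1=(kh+1)(m+1)$, and
\[
\lambda(n)\lambda(n+h)=g(m)g(m').
\]
\end{lemma}

\begin{proof}
Both sides of the first equation equal $kn+kh+1$. It follows that
\[
\frac{n+h}{n}=\frac{m+1}{m}\cdot\frac{m'}{m'+1},
\]
and we apply complete multiplicativity.
\end{proof}

Almost every integer has a prime factor in any given reduced residue class. Taking $kh+1$ to be such a factor, we can prescribe $k$ to any fixed modulus, subject to the obvious coprimality condition. This freedom is enough to place $m$ and $m'$ in the set where $g$ is known.

\begin{remark}
The identity travels from $n$ to $n+h$ by way of the rational number $n+h+1/k$. The graph in \cite{mrt} has only integer vertices, and its paths are much harder to construct. We neither use nor reprove its connectedness.
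\end{remark}

\begin{remark}
Several steps below are taken from earlier work. The combinatorial observations in Propositions \ref{fifteen} and \ref{dilate}, and the translation argument in Proposition \ref{easy}, are due to Hildebrand \cite{hil}, and we follow the account in \cite{mrt}. Lemma \ref{equal} is essentially due to Harman, Pintz and Wolke \cite{hpw}. The use of Lemma \ref{symmetry} and the treatment of M\"obius patterns containing a zero come from \cite{mrt}. Section \ref{alt-sec} is a shortened form of \cite[Section 4]{mrt}, in which a direct count replaces the logarithmic averages and Banach limits.

Writing a rational number as a product of ratios of linear forms is a classical device for additive and multiplicative functions; see \cite{elliott}. The relation between $m$ and $m'$ is also a special case of the determinant equation in \cite[Section 2]{lichtman}. The passage from a constant sign to periodicity and then to a real character, which we make in Section \ref{ppp-sec}, has a parallel for a different problem in \cite{fr}.
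\end{remark}

Stronger theorems are now known, with more elaborate proofs. Tao's logarithmic two-point Chowla theorem \cite{tao} gives another proof of Theorem \ref{main-2}. It rests on the exponential sum estimate of \cite{mrt-avg}, which extends \cite{mr}, together with the entropy decrement argument and the circle method. Building on this, Tao and Ter\"av\"ainen \cite[Corollary 7.2]{tt} extended Theorem \ref{main} to length four. Recent preprints \cite{openai,lichtman} treat the two-point conjecture with ordinary averages. None of these results is used here, and we quote no lemma from \cite{hil} or \cite{mrt}. Besides \cite{mr}, we need only the prime number theorem in arithmetic progressions and, for Theorem \ref{main-2}, the Brun--Titchmarsh inequality.

Theorem \ref{main} is proved in Sections \ref{neg-sec}--\ref{alt-sec}, and Theorem \ref{main-2} in Sections \ref{mob-sec} and \ref{conclude-sec}.

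\section{Negligible sets}\label{neg-sec}

Sets of lower density zero are not closed under unions, so we measure all sets along one sequence of scales.

\begin{definition}
Let $X_i\to\infty$. A set $A\subset\N$ is \emph{negligible} if $|A\cap[1,CX_i]|=o(X_i)$ as $i\to\infty$, for every fixed $C>0$. A statement holds for \emph{almost all} $n$ if its exceptions form a negligible set.
\end{definition}

A set $E$ of lower density zero is negligible for a suitable sequence: choose $Y_i\ge i^2$ with $|E\cap[1,Y_i]|\le Y_i/i^2$, and put $X_i:=Y_i/i$. We may therefore fix an arbitrary sequence $X_i\to\infty$, and prove that none of the patterns in Theorems \ref{main} and \ref{main-2} is negligible. It suffices to treat length three for $\lambda$ and length two for $\mu$.

\begin{lemma}[Closure properties]\label{rules}\leavevmode
\begin{itemize}
\item[(i)] Finite sets, and finite unions of negligible sets, are negligible.
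\item[(ii)] Let $A$ be negligible and fix $\alpha,K>0$. For almost all $n$, no element of $A$ lies within distance $K$ of $\alpha n$.
\item[(iii)] Suppose that for each $\eps>0$, the set $A$ is covered by a negligible set and a set of upper density at most $\eps$. Then $A$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from the definition. In (ii), each exceptional $n\le CX_i$ comes from an element of $A\cap[1,\alpha CX_i+K]$, and each such element accounts for at most $2K/\alpha+1$ values of $n$.
\end{proof}

In particular, in a statement valid for almost all $n$ we may make finitely many fixed substitutions $n\mapsto\alpha n+\beta$, where $\alpha>0$ and $\beta$ are rational and the values are required to be natural numbers. We do this freely.

By the prime number theorem in arithmetic progressions, $\lambda$ and $\mu$ have mean zero on every progression. This lets us reverse the signs in a pair.

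\begin{lemma}[Sign reversal]\label{symmetry}
Let $u,v\colon\N\to\{-1,0,+1\}$ have mean zero, with $|u|=|v|$, and let $\epsilon_1,\epsilon_2\in\{-1,+1\}$. The numbers of $n\le X$ for which $(u(n),v(n))$ equals $(\epsilon_1,\epsilon_2)$ and $(-\epsilon_1,-\epsilon_2)$ differ by $o(X)$.
\end{lemma}

\begin{proof}
The difference is $\frac12\sum_{n\le X}(\epsilon_1u(n)+\epsilon_2v(n))$.
\end{proof}

\begin{lemma}\label{equal}
The patterns ${+}{+}$ and ${-}{-}$ each have lower density at least $1/8$ for $\lambda$.
\end{lemma}

\begin{proof}
Since $g(n)g(2n)g(2n+1)=1$, one of the three factors is $+1$. Each integer appears as one of $n,2n,2n+1$ for at most two values of $n$. Letting $n$ run up to $(X-1)/2$, we find at least $X/4-O(1)$ integers $m\le X$ with $g(m)=+1$. Now apply Lemma \ref{symmetry}.
\end{proof}

Our main input is the following qualitative form of \cite[Theorem 1]{mr}, obtained from it by summing over dyadic ranges.

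\begin{theorem}[Matom\"aki--Radziwi{\l}{\l}]\label{mr}
Let $F\colon\N\to[-1,1]$ be multiplicative with mean zero. Then
\[
\delta_F(H):=\limsup_{X\to\infty}\frac1X\sum_{n\le X}\Bigl|\frac1H\sum_{j=1}^HF(n+j)\Bigr|
\]
tends to zero as $H\to\infty$.
\end{theorem}

Let $R_H$ be the union of all blocks of $H$ consecutive natural numbers on which $\lambda$ is constant.

\begin{corollary}\label{runs}\leavevmode
\begin{itemize}
\item[(a)] We have $\ud(R_H)\to0$ as $H\to\infty$.
\item[(b)] Let $F$ be as in Theorem \ref{mr}, and suppose that $|F|$ has a positive mean value. Then for some $h\in\N$ the set $\{n:F(n)F(n+h)<0\}$ is not negligible.
\end{itemize}
\end{corollary}

\begin{proof}
Every element of $R_{2H}$ begins or ends a constant block of length $H$, so $\ud(R_{2H})\le2\delta_\lambda(H)$. Since $R_H$ decreases with $H$, this gives (a).

If (b) fails, then for each fixed $H$ we have $|\sum_{j\le H}F(n+j)|=\sum_{j\le H}|F(n+j)|$ for almost all $n$. Averaging over $n\le X_i$ shows that $\delta_F(H)$ is at least the mean of $|F|$, contrary to Theorem \ref{mr}.
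\end{proof}

Until the end of Section \ref{alt-sec}, let $f$ be either $\lambda$ or $-\lambda$, so that
\[
f(dn)=\lambda(d)f(n)\qquad(d,n\in\N).
\]
To prove Theorem \ref{main}, it is enough to show that ${+}{+}{-}$, ${-}{+}{+}$, ${+}{+}{+}$ and ${+}{-}{+}$ are not negligible for $f$. The first two can be settled at once.

\begin{proposition}\label{easy}
Neither ${+}{+}{-}$ nor ${-}{+}{+}$ is negligible for $f$.
\end{proposition}

\begin{proof}
Fix $H$. If ${+}{+}{-}$ is negligible, then almost every occurrence of ${+}{+}$ is followed by $H$ further plus signs. If ${-}{+}{+}$ is negligible, then almost every occurrence is preceded by $H$ plus signs. In both cases Lemma \ref{equal} gives $\ud(R_H)\ge1/8$, which contradicts Corollary \ref{runs}(a) for large $H$.
\end{proof}

\section{The ${+}{+}{+}$ case}\label{ppp-sec}

We derive a contradiction from the following assumption.

\begin{hypothesis}\label{ppp}
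The pattern ${+}{+}{+}$ is negligible for $f$.
\end{hypothesis}

Hildebrand's observation turns this into a relation between two values of $\lambda$.

\begin{proposition}\label{fifteen}
For almost all $n$, we have $\lambda(15n-1)=-\lambda(15n+1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{rules}, we may assume that ${+}{+}{+}$ does not occur within distance $10$ of $12n$, $15n$, $20n$ or $60n$. Suppose that $f(15n-1)=f(15n+1)=+1$. Then $f(15n)=-1$, and so
\[
f(60n)=-1,\qquad f(60n\pm4)=+1,\qquad f(12n)=+1.
\]
By the last equation, there is an $s\in\{-1,+1\}$ with $f(12n+s)=-1$, that is, $f(60n+5s)=+1$. The two plus signs at $60n+4s$ and $60n+5s$ force
\[
f(60n+3s)=f(60n+6s)=-1.
\]
Dividing by $3$ gives $f(20n)=f(20n+s)=f(20n+2s)=+1$, which we have excluded.

Thus $(f(15n-1),f(15n+1))$ equals $(+1,+1)$ only on a negligible set. By Lemma \ref{symmetry}, the same is true of $(-1,-1)$.
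\end{proof}

The two-step identity now gives periodicity.

\begin{proposition}\label{periodic}
For almost all $n$ coprime to $15$, we have $\lambda(n+15)=\lambda(n)$.
\end{proposition}

\begin{proof}
If $m\equiv7\pmod{15}$, then $2m$ and $2m+2$ are the two neighbours of a multiple of $15$. So Proposition \ref{fifteen} gives
\begin{equation}\label{seven}
g(m)=-1\quad\text{for almost all }m\equiv7\pmod{15}.
\end{equation}
Fix a reduced class $r$ modulo $15$, and let $\eps>0$. The primes $p=15k+1$ with $kr\equiv7\pmod{15}$ are the primes in a reduced class modulo $225$. The sum of their reciprocals diverges, so some finite set $\mathcal P$ of them satisfies $\prod_{p\in\mathcal P}(1-1/p)\le\eps$. Outside a set of density at most $\eps$, every integer has a factor in $\mathcal P$.

Let $n\equiv r\pmod{15}$ be divisible by $p=15k+1\in\mathcal P$. Both $m=kn/p$ and $m'=k(n+15)$ are congruent to $7$ modulo $15$. There are only finitely many choices of $p$, so \eqref{seven} gives $g(m)=g(m')=-1$ for almost all such $n$. Then $\lambda(n)\lambda(n+15)=1$ by Lemma \ref{identity}. The claim follows from Lemma \ref{rules}(iii).
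\end{proof}

\begin{corollary}\label{onetwo}
For almost all $n$, we have $\lambda(15n+1)=-\lambda(15n+2)$.
\end{corollary}

\begin{proof}
Consider the $n$ with $f(15n+1)=f(15n+2)=+1$, and fix $H$. For almost all such $n$, Proposition \ref{periodic} gives the same two signs with $n$ replaced by any $n'\in[n,n+H]$. Hypothesis \ref{ppp} then gives $f(n')=f(15n')=-1$ for all these $n'$, again with negligibly many exceptional $n$. So almost all the $n$ under consideration lie in $R_H$. By Corollary \ref{runs}(a) and Lemma \ref{rules}(iii), they form a negligible set. Lemma \ref{symmetry} completes the proof.
\end{proof}

Let $\chi$ be the real character modulo $15$ induced by the non-principal character modulo $3$, and put $F:=\lambda\chi$. For integers $r,s$ coprime to $15$, write $r\sim s$ if
\[
F(15n+r)=F(15n+s)\quad\text{for almost all }n.
\]
By Proposition \ref{periodic}, this defines an equivalence relation on $G:=(\Z/15\Z)^\times$. If $t\in\N$ is coprime to $15$ and $tr\sim ts$, then replacing $n$ by $tn$ and cancelling $F(t)$ gives $r\sim s$. So the relation is preserved by multiplication by $t^{-1}$, which is an arbitrary element of $G$.

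Since $\chi(-1)=\chi(2)=-1$, Proposition \ref{fifteen} and Corollary \ref{onetwo} say that $1\sim-1$ and $1\sim2$. As $G=\{\pm1,\pm2,\pm4,\pm8\}$, all its elements are equivalent. Hence, for each $h$, we have $F(n)F(n+h)\ge0$ for almost all $n$. This contradicts Corollary \ref{runs}(b), so Hypothesis \ref{ppp} is false.

\section{The ${+}{-}{+}$ case}\label{alt-sec}

For the remaining pattern we assume the following.

\begin{hypothesis}\label{pmp}
The pattern ${+}{-}{+}$ is negligible for $f$.
\end{hypothesis}

Under this assumption, runs of plus signs survive dilation by $\theta:=3/2$.

\begin{proposition}\label{dilate}
For almost all $m$, the following holds for each $s\in\{-1,0,+1\}$: if $f(2m)=f(2m+s)=+1$, then $f(3m+s)=+1$.
\end{proposition}

\begin{proof}
We have $f(3m)=f(2m)=+1$, which settles $s=0$. Let $s=\pm1$. We may assume that ${+}{-}{+}$ does not occur within distance $10$ of $3m$ or $6m$. If $f(3m+s)=-1$, then also $f(3m+2s)=-1$. But then $f$ takes the values $+1,-1,+1$ at $6m+2s$, $6m+3s$, $6m+4s$, a contradiction.
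\end{proof}

\begin{corollary}\label{long}
Fix $j\in\N$. For almost all $n$ with $f(n)=f(n+1)=-1$, the function $f$ equals $+1$ at every integer in
\[
I_n:=[\theta^j(3n+1),\theta^j(3n+2)].
\]
\end{corollary}

\begin{proof}
Suppose that $f=+1$ on an interval $[a,b]$ with integer endpoints, and that the conclusion of Proposition \ref{dilate} holds whenever $2m\in[a,b]$. Then $f=+1$ on
\[
[a',b']:=[\lceil\theta a\rceil,\lfloor\theta b\rfloor].
\]
Indeed, any integer in $[a',b']$ has the form $3m+s$ with $|s|\le1$ and $a\le2m+2s/3\le b$, and then $2m$ and $2m+s$ both lie in $[a,b]$. Each rounding moves an endpoint by at most $1/2$, so
\begin{equation}\label{interior}
a'+1\le\theta(a+1),\qquad b'-1\ge\theta(b-1).
\end{equation}

If $f(n)=f(n+1)=-1$, then $f(2n)=f(2n+2)=+1$. By Hypothesis \ref{pmp}, $f=+1$ on $[2n,2n+2]$ for almost all such $n$. Apply the step above $j+1$ times. The values of $m$ involved lie in the intervals $[\theta^tn,\theta^t(n+1)]$ with $0\le t\le j$, so Lemma \ref{rules}(ii) allows this for almost all $n$. The first step produces $[3n,3n+3]$. By \eqref{interior}, the remaining $j$ steps produce an interval containing $I_n$.
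\end{proof}

The intervals $I_n$ are disjoint, and each contains at least $H:=\lfloor\theta^j\rfloor\ge\theta^j/2$ integers. By Lemma \ref{equal}, the conclusion of Corollary \ref{long} holds for at least $(1/8-o(1))X_i$ integers $n\le X_i$. Their intervals lie in $[1,\theta^j(3X_i+2)]$, so
\[
\ud(R_H)\ge\frac18\cdot\frac{H}{3\theta^j}\ge\frac1{48}.
\]
For large $j$ this contradicts Corollary \ref{runs}(a). Hypothesis \ref{pmp} is therefore false, and Theorem \ref{main} is proved.

\section{A question about squarefree numbers}\label{mob-sec}

We turn to Theorem \ref{main-2}. From now on $\ell$ and $p$ denote primes, and
\[
S:=\{m\in\N: m\text{ and }m+1\text{ are squarefree}\}.
\]
Outside a set of upper density $O(1/w)$, the function $\mu^2$ agrees with the periodic function which detects the integers divisible by no $\ell^2$ with $\ell\le w$. Letting $w\to\infty$, we see that the squarefree numbers have density $c_1:=\prod_\ell(1-\ell^{-2})$, and that $S$ has density $c_2:=\prod_\ell(1-2\ell^{-2})<c_1$. Since $\mu$ has mean zero on progressions, the same approximation shows that
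\[
u(n):=\mu(n)\mu^2(n+1)\quad\text{and}\quad v(n):=\mu^2(n)\mu(n+1)
\]
have mean zero. Each of the four patterns $(\pm1,0)$ and $(0,\pm1)$ therefore has density $(c_1-c_2)/2>0$. The pattern $(0,0)$ occurs at every $n\equiv8\pmod{36}$.

Suppose now that a pattern $(\epsilon_1,\epsilon_2)\in\{-1,+1\}^2$ is negligible for $\mu$. By Lemma \ref{symmetry}, so is $(-\epsilon_1,-\epsilon_2)$. Hence
\begin{equation}\label{constant}
g(m)=-\epsilon_1\epsilon_2\quad\text{for almost all }m\in S.
\end{equation}
To use Lemma \ref{identity}, we need to know whether $k$ can be chosen so that both numbers in \eqref{mm} lie in $S$. The next proposition, proved in Section \ref{conclude-sec}, shows that it usually can.

\begin{proposition}\label{link}
Let $h\in\N$ be even and let $\eps>0$. There is a finite set $\mathcal K\subset\N$ such that the following holds for all $n$ outside a set of upper density at most $\eps$. If $n$ and $n+h$ are squarefree, then there is a $k\in\mathcal K$ for which $kh+1$ divides $n$ and the three numbers
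\begin{equation}\label{three}
kn,\qquad k(n+h),\qquad k(n+h)+1
\end{equation}
are squarefree.
\end{proposition}

We first deduce Theorem \ref{main-2}. For $n$ and $k$ as in the proposition, define $m,m'$ by \eqref{mm}. Then $m'\in S$. Also $m\in S$, because $m$ divides $kn$ and $m+1$ divides $m'+1$. Since $\mathcal K$ is finite, \eqref{constant} and Lemma \ref{identity} give
\[
\mu(n)\mu(n+h)=g(m)g(m')=1
\]
for almost all such $n$. By Lemma \ref{rules}(iii), the set $\{n:\mu(n)\mu(n+h)<0\}$ is negligible for every even $h$.

Let $F(n):=\mu(n)$ for odd $n$, and $F(n):=0$ for even $n$. Then $F$ is multiplicative with mean zero, and $|F|$ has mean $2c_1/3>0$. For odd $h$ the product $F(n)F(n+h)$ vanishes. For even $h$ we have just shown that it is non-negative for almost all $n$. This contradicts Corollary \ref{runs}(b), as required.

\section{Conclusion of the argument}\label{conclude-sec}

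It remains to establish Proposition \ref{link}. As in Proposition \ref{periodic}, we take $kh+1$ to be a prime factor of $n$ in a suitable residue class. The class will exclude small square factors from \eqref{three}, and a union bound will deal with the large ones. All implied constants in this section are absolute.

Let $w>h$ be large, and put $Q:=\prod_{\ell\le w}\ell^2$. We work in one class $n\equiv a\pmod Q$ at a time. We may assume that neither $a$ nor $a+h$ is divisible by $\ell^2$ for any $\ell\le w$, since otherwise there is nothing to prove in this class.

Choose $b$ modulo $Q$ so that
\begin{equation}\label{local}
\ell\nmid b,\qquad \ell\nmid bh+1,\qquad \ell^2\nmid b(a+h)+1\qquad\text{for all }\ell\le w.
\end{equation}
For odd $\ell$, these conditions exclude at most $2\ell+1<\ell^2$ classes modulo $\ell^2$. For $\ell=2$ they exclude at most three classes, because $h$ is even. So $b$ exists by the Chinese remainder theorem.

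The class $bh+1$ modulo $hQ$ is reduced. Let $\mathcal P_0$ be the set of primes in it. Every $p\in\mathcal P_0$ exceeds $w$ and has the form $p=k_ph+1$ with $k_p\equiv b\pmod Q$. We measure the effect of large primes by
\[
\sigma(k):=\sum_{\ell>w}\frac{\gcd(k,\ell^2)}{\ell^2}.
\]

\begin{lemma}\label{good}
For some absolute constant $C$, the sum of $1/p$ over the primes $p\in\mathcal P_0$ with $\sigma(k_p)\le C/w$ diverges.
\end{lemma}

\begin{proof}
Let $y$ be large in terms of $w$. The number $N(y)$ of primes in $\mathcal P_0$ up to $y$ is asymptotic to $y/(\varphi(hQ)\log y)$. The Brun--Titchmarsh inequality \cite{mv} states that a reduced class modulo $q<y$ contains at most $2y/(\varphi(q)\log(y/q))$ primes up to $y$.

Let $\ell>w$ and $d\in\{1,\ell,\ell^2\}$, and count the $p\le y$ in $\mathcal P_0$ with $d\mid k_p$. They lie in one reduced class modulo $hQd$, and $\varphi(hQd)\ge\varphi(hQ)d/2$. If $\ell\le y^{1/5}$, then $hQd\le y^{1/2}$, so there are $O(N(y)/d)$ of them. For larger $\ell$ we use the trivial bound $y/d$. Since $\gcd(k,\ell^2)$ is at most the sum of those $d\in\{1,\ell,\ell^2\}$ which divide $k$, we obtain
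\[
\sum_{\substack{p\in\mathcal P_0\\p\le y}}\sigma(k_p)\ll N(y)\sum_{\ell>w}\frac1{\ell^2}+y\sum_{\ell>y^{1/5}}\frac1{\ell^2}\ll\frac{N(y)}w+y^{4/5}\ll\frac{N(y)}w.
\]
For a suitable $C$ and all large $y$, at least half of the primes in $\mathcal P_0$ up to $y$ therefore have $\sigma(k_p)\le C/w$. Partial summation gives the claim.
\end{proof}

Choose a finite set $\mathcal P$ of the primes in Lemma \ref{good} with
\[
\log w\le\sum_{p\in\mathcal P}\frac1p\le\log w+1.
\]
The integers $n\equiv a\pmod Q$ with no factor in $\mathcal P$ have density
\begin{equation}\label{nofactor}
\frac1Q\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)\le\frac1{Qw}.
\end{equation}

Now fix $p\in\mathcal P$, write $k=k_p$, and consider the $n\equiv a\pmod Q$ divisible by $p$. By \eqref{local} and our assumption on $a$, none of the numbers \eqref{three} is divisible by $\ell^2$ with $\ell\le w$. As $n$ varies, each of the three numbers runs through a progression with difference $kpQ$. So for $\ell>w$, each is divisible by $\ell^2$ for at most
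\[
\frac{X}{pQ}\cdot\frac{\gcd(kp,\ell^2)}{\ell^2}+1
\]
of these $n\le X$. Only primes $\ell\le\sqrt{kX+p}$ can contribute, so the terms $+1$ add up to $o(X)$ as $X\to\infty$. Since $p\nmid k$, we have $\sigma(kp)\le\sigma(k)+1/p\ll1/w$. The $n$ under consideration for which some number in \eqref{three} fails to be squarefree thus have upper density at most
\[
\frac{3\sigma(kp)}{pQ}\ll\frac1{pQw}.
\]

Sum this over $p\in\mathcal P$ and add \eqref{nofactor}. Outside a set of upper density $O(\log w/(Qw))$, every $n\equiv a\pmod Q$ has a factor $p\in\mathcal P$ such that the numbers \eqref{three} are squarefree for $k=k_p$. Let $\mathcal K$ consist of all the $k_p$ obtained from the at most $Q$ classes $a$. The total exceptional set has upper density $O((\log w)/w)$, which is at most $\eps$ for large $w$. This proves Proposition \ref{link}, and with it Theorem \ref{main-2}.

\end{document}
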